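\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\sC}{{\it C*}-}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bU}{{\mathbb U}}
\newcommand{\bSU}{{\mathbb{SU}}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mM}{\mathcal M}
\newcommand{\mN}{\mathcal N}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wa}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\vect}{{\bf vect}}
\newcommand{\rep}{{\bf rep}}
\newcommand{\dist}{\mathrm{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
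\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Field algebras and gauge groups\\for \sC algebras with arbitrary centre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of endomorphisms with permutation quasi-symmetry and conjugates has a unique field algebra, whatever the centre of the underlying \sC algebra, provided that the gauge group is replaced by a compact transformation groupoid. We determine the spectra $X$ of the invariant centre over which the groupoid always reduces to a bundle of gauge groups. They are those in which principal bundles extend from open sets; in the metrizable case, they are the rim-finite spaces in which a finite set meets every simple closed curve. The reduction is always unique exactly when $X$ is extremally disconnected. For separable algebras, a reduction with minimal relative commutant always exists exactly when $X$ is totally disconnected. These results extend, and in one point correct, a theorem of Vasselli.

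\medskip
\noindent {\em AMS Subj. Class.:} 46L05, 46L08, 22D35, 54F50.
\end{abstract}

\section{Introduction.}

In algebraic quantum field theory a superselection sector is described by an endomorphism of the observable algebra $\mA$, and its statistics by a representation of the permutation groups. When the centre $\mZ$ of $\mA$ is trivial, Doplicher and Roberts reconstruct from these data a field algebra $\mF\supseteq\mA$, in which the endomorphisms are inner, and a compact gauge group with fixed-point algebra $\mA$ (\cite{DR89,DR89A}). This pair always exists, it is unique, and $\mA'\cap\mF=\bC$.

For general $\mZ$, the central elements fixed by the endomorphisms form an algebra $C(X)$, over which the intertwiner spaces are modules. The case of free modules is due to Baumg\"artel and Lled\'o (\cite{BL04}). Vasselli (\cite{Vas07}) removed this restriction for a single endomorphism with permutation quasi-symmetry and a twisted special conjugate. There the gauge group is a group bundle $\mG\to X$, and $(\mF,\mG)$ is called a {\em Hilbert extension} when $\mA'\cap\mF=\mZ$. The main theorem, \cite[Theorem 6.5]{Vas07}, relates Hilbert extensions to the sections of a bundle $\Omega_E\to X$. A duality is deduced when a section exists, and examples over spheres show that existence and unicity may both fail. These failures were later described by gerbes, for locally trivial categories in \cite{Vas08} and for presheaves in \cite{Vas15}. Without local triviality, a symmetric tensor \sC category with conjugates is known to be a bundle of duals of compact groups (\cite{Vas05}, see also \cite{Zit05}). To our knowledge no dual object has been constructed in this generality, and the spaces over which the failures occur have not been determined.

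In the present paper we do both. We allow arbitrary families of endomorphisms with conjugates, and assume neither a special conjugate, nor local triviality, nor the existence of a section. Our first result is that the symmetry intertwiners are always the morphisms of equivariant vector bundles over a compact space $\Omega$, acted on by a compact group $K$ with $\Omega/K=X$. The groupoid $K\ltimes\Omega$ is unique up to Morita equivalence, and it acts on a unique field algebra $\mB$, with $\mA'\cap\mB=\mZ\vee C(\Omega)$. We then ask over which $X$ {\em every} system has the more classical properties, and obtain the following answers.
\begin{itemize}
\item A gauge group bundle always exists if and only if every principal bundle with compact Lie structure group over an open subset of $X$ extends to $X$. For metrizable $X$ this means that $X$ is rim-finite and a finite set meets all its simple closed curves (Theorem \ref{thm_exi}).
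\item For metrizable $X$, every separable quasi-symmetric system has a Hilbert extension if and only if $X$ is totally disconnected. Without separability this holds only for finite $X$ (Theorem \ref{thm_hilb}).
\item The gauge group bundle is always unique if and only if $X$ is extremally disconnected, and then it also exists (Theorem \ref{thm_uni}).
\end{itemize}
All the counterexamples are single special endomorphisms, so the criteria are sharp within the class considered in \cite{Vas07}.

The first two answers differ because the implication (1)$\Rightarrow$(2) of \cite[Theorem 6.5]{Vas07} does not hold in the stated generality. Over $[0,1]$ the bundle $\Omega_E$ may have a section although no Hilbert extension exists (Example \ref{ex_counter}). Theorem \ref{thm_cp} gives a corrected statement, and shows that the locally trivial case is not affected.

Some ideas come from elsewhere. The space $\Omega$ is a version of the spectrum of the centre used in \cite{DR89A,Vas07}. Groupoids of fibre functors appear for finite $X$ in \cite{Bae97}, and the reconstruction of a given proper groupoid is studied in \cite{Tre08}. Categories generated by a given copy of a group dual are described in \cite{NY14}. Our induction on stabilizers resembles the proof of path lifting for orbit maps (\cite[II.6]{Bre72}), and the double covers in Theorem \ref{thm_exi} are suggested by the theory of square roots in $C(X)$ (\cite{Cou67}). The proof of Theorem \ref{thm_hilb} uses derived mappings and successive approximations, as in selection theory (\cite{Bro89,Mic56}).

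\medskip

The paper is arranged in the following way. In \S\ref{sec_dual} we prove the duality for abstract categories. In \S\ref{sec_field} we construct the field algebra and the crossed products associated with gauge group bundles. In \S\ref{sec_model} we introduce a class of special endomorphisms, which supplies all our counterexamples. The three criteria are proved in \S\ref{sec_main}.

\section{Keywords and Notation.}
\label{sec_not}

Compact spaces are Hausdorff. For tensor \sC categories we follow \cite{DR89}. The {\em completion} of such a category is its closure under direct sums and subobjects. Vector bundles are Hermitian, and $\wa E$ is the module of sections of $E$. We write $\vect(X)$ and $\vect_K(\Omega)$ for the categories of ordinary and equivariant vector bundles, and $\rep K$ for that of finite-dimensional unitary representations.

If $\mA$ is a unital $C(X)$-algebra and $Y\subseteq X$ is closed, then $\mA_Y:=\mA/C_0(X-Y)\mA$. The image of $a$ in the fibre $\mA_x$ is $a_x$. The function $x\mapsto\|a_x\|$ is upper semicontinuous, with supremum $\|a\|$. A partition of unity then gives the {\em local principle}: $a$ belongs to a closed $C(X)$-submodule as soon as each $a_x$ lies in the closure of the image of that submodule.

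For a compact group acting on a compact space, an equivariant morphism of vector bundles extends from a closed invariant subset, by Tietze's theorem and averaging. For a compact Lie group $K$ we use the slice theorem (\cite[II.5]{Bre72}): a point with stabilizer $G$ lies in a $G$-invariant set $S$ such that $K\times_GS$ is an open neighbourhood of its orbit. In particular, free actions define principal bundles.

A space is {\em rim-finite} if it has a base of open sets with finite boundaries. A {\em convergence continuum} in a compact metric space is a continuum $C$, not a point, which is the Hausdorff limit of pairwise disjoint continua disjoint from $C$. We need three classical facts on metric continua (\cite[Chapters V, VIII, X]{Nad92}). A continuum without convergence continua is locally connected. A locally connected continuum without simple closed curves is rim-finite. A rim-finite continuum is arcwise connected.

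Throughout, $I$ is a set and $d_i\geq1$, $i\in I$, are integers. We put
\[
H_i:=\bC^{d_i}\ ,\qquad K:=\prod_{i\in I}\bU(d_i)\ .
\]
The letters $r,s,u$ denote words in $I$, and $\iota$ is the empty word. For $r=i_1\cdots i_n$ we put $H^r:=H_{i_1}\otimes\cdots\otimes H_{i_n}$, and use the same notation for tensor products of bundles and operators. The standard basis of $H^r$ is $\{\psi_L\}$. The space of linear maps from $H^r$ to $H^s$ is $(H^r,H^s)$, and a subscript indicates invariance under a group.

\section{Symmetric categories and equivariant bundles.}
\label{sec_dual}

We recall the theorem of Doplicher and Roberts (\cite[\S\S6,7]{DR89}, see also \cite{Mug06}). A complete symmetric tensor \sC category with conjugates and $(\iota,\iota)=\bC$ has a canonical Bose--Fermi grading. Changing the sign of the symmetry on pairs of Fermi objects makes it a {\em Bose} category, that is, one with trivial grading. A Bose category has a symmetric unitary tensor functor into Hilbert spaces, unique up to unitary monoidal isomorphism. This functor is an equivalence onto $\rep G$, where $G$ is its compact group of automorphisms.

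Let $\mT$ be a strict symmetric tensor \sC category whose objects are the words in $I$, with arrows $(r,s)$, symmetry $\eps$ and $(\iota,\iota)=C(X)$. By naturality of $\eps$, the left and right actions of $C(X)$ on arrows agree. So the quotients $(r,s)_x:=(r,s)/C_0(X-\{x\})(r,s)$ form a symmetric tensor \sC category $\mT_x$ with simple unit, and $\|t\|=\sup_x\|t_x\|$ (see \cite{Vas05}).

\begin{defn}
$\mT$ is an {\bf admissible category over} $X$ if the completion of each $\mT_x$ is a Bose category with conjugates, in which each $i\in I$ has dimension $d_i$.
\end{defn}

Let $\Omega$ be the set of strict symmetric tensor $*$-functors $\omega$ from $\mT$ into Hilbert spaces such that $\omega(r)=H^r$. With the topology of pointwise convergence it is closed in a product of finite-dimensional balls, hence compact. The group $K$ acts on it by $(g\omega)(t):=g^s\omega(t)(g^r)^*$, with stabilizers $G_\omega$. Restriction to $(\iota,\iota)$ defines an invariant continuous map $q:\Omega\to X$. For $t\in(r,s)$ we put $\wa t(\omega):=\omega(t)$.

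\begin{thm}
\label{thm_dual}
Let $\mT$ be admissible. Then $q$ identifies $\Omega/K$ with $X$, and $t\mapsto\wa t$ is an isometry of $(r,s)$ onto the space of equivariant continuous maps $\Omega\to(H^r,H^s)$. It extends to an equivalence of symmetric tensor \sC categories between the completion of $\mT$ and $\vect_K(\Omega)$.
\end{thm}

\begin{proof}
A functor $\omega\in q^{-1}(x)$ factors through $\mT_x$, and a unitary monoidal isomorphism between two such functors is the same thing as an element of $K$. By the Doplicher--Roberts theorem, $q^{-1}(x)$ is therefore exactly one orbit, and $\omega$ maps $(r,s)_x$ isometrically onto $(H^r,H^s)_{G_\omega}$. Moreover, every object of $\rep G_\omega$ is contained in a finite direct sum of spaces $H^r$.

It follows that $\|\wa t\|=\|t\|$, and that an equivariant map $\phi$ agrees on each orbit with some $\wa t$. Given $\eta>0$, the inequality $\|\phi-\wa t\|<\eta$ then holds over a neighbourhood in $X$. By a partition of unity the range is dense, and it is closed.

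Let $W$ be an equivariant vector bundle. For each $\omega$, a $G_\omega$-embedding of $W_\omega$ in a sum of spaces $H^r$ extends to an equivariant bundle morphism, which is injective near the orbit of $\omega$. The direct sum of finitely many of these is injective everywhere. Its polar part is an equivariant isometry
\begin{equation}
\label{eq_emb}
v=(v_j):W\longrightarrow\bigoplus_{j=1}^n\Omega\times H^{r_j}\ .
\end{equation}
The projection $vv^*$ defines an object of the completion, whose image is isomorphic to $W$.
\end{proof}

\begin{cor}
\label{cor_dual}
Let $\mS$ be a small complete symmetric tensor \sC category with conjugates and arbitrary $(\iota,\iota)$. After the change of sign on Fermi objects, $\mS$ is equivalent to $\vect_K(\Omega)$ for a compact group $K$ and a compact $K$-space $\Omega$. The groupoid $K\ltimes\Omega$ is unique up to Morita equivalence: for any other such pair $(K',\Omega')$ there is a compact space $P$, with commuting free actions of $K$ and $K'$, such that $P/K'\simeq\Omega$ and $P/K\simeq\Omega'$ equivariantly.
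\end{cor}

\begin{proof}
We may take $\mS$ strict. Let $R,\ovl R$ solve the conjugate equations for an object $\varrho$, and put $w:=(R^*\otimes1)(1\otimes\eps(\varrho,\varrho))(R\otimes1)$. In each fibre, $w$ is the product of the grading of $\varrho$ and a commuting positive invertible operator. So $w|w|^{-1}$ induces the grading in all fibres, and the change of sign can be made in $\mS$. After this change, $\ovl R^*\eps(\ovl\varrho,\varrho)R\in C(X)$ is the fibrewise dimension of $\varrho$, which is thus locally constant. Adding subobjects of $\iota$, we can embed $\varrho$ in an object of constant positive dimension. We take these objects as $I$ and apply Theorem \ref{thm_dual}.

Let $\Phi$ be an equivalence onto $\vect_{K'}(\Omega')$, so that $\Omega'/K'=X$. Let $P$ be the space of pairs $(y,p)$, where $y\in\Omega'$ and $p$ is a family of unitaries $p_i:H_i\to\Phi(i)_y$. Both groups act on $P$, and $K$ acts freely with quotient $\Omega'$. Sending $(y,p)$ to the functor $t\mapsto(p^s)^*\Phi(t)_yp^r$ gives a $K$-equivariant, $K'$-invariant map $P\to\Omega$ over $X$, necessarily onto. Evaluation at $y$ identifies the completed fibre category with the dual of the stabilizer $K'_y$. Indeed, intertwiners extend from the orbit, and every representation of $K'_y$ is contained in one of $K'$. By Tannaka--Krein duality, $K'_y$ acts freely and transitively on the families $p$ at $y$ with a given image in $\Omega$. So $K'$ acts freely on $P$ with quotient $\Omega$.
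\end{proof}

\section{Field algebras and crossed products.}
\label{sec_field}

\subsection{Systems of endomorphisms.}

Let $\mA$ be a unital \sC algebra with centre $\mZ$, and $\rho=(\rho_i)_{i\in I}$ a family of unital endomorphisms. For $r=i_1\cdots i_n$ we put $\rho^r:=\rho_{i_1}\circ\cdots\circ\rho_{i_n}$, and
\[
(\rho^r,\rho^s):=\{t\in\mA: t\rho^r(a)=\rho^s(a)t\ ,\ a\in\mA\}\ .
\]
Suppose that we are given unitaries $\eps(r,s)\in(\rho^{rs},\rho^{sr})$ with
\[
\eps(r,\iota)=1\ ,\qquad\eps(s,r)\eps(r,s)=1\ ,\qquad\eps(r,su)=\rho^s(\eps(r,u))\,\eps(r,s)\ .
\]
The {\em symmetry intertwiners} are the elements of
\[
(\rho^r,\rho^s)_\eps:=\{t\in(\rho^r,\rho^s):\eps(s,u)t=\rho^u(t)\eps(r,u)\ \text{ for all }u\}\ .
\]
We require each $\eps(r,s)$ to be one of them. With $t\otimes t':=t\rho^r(t')$, they form a symmetric tensor \sC category $\wa\rho_\eps$. Its algebra $(\iota,\iota)_\eps=C(X)$ consists of the central elements fixed by every $\rho_i$.

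\begin{defn}
$(\mA,\rho,\eps)$ is a {\bf system over} $X$ if $\wa\rho_\eps$ is admissible. It is {\bf separable} if $\mA$ is separable and $I$ is countable. It is {\bf quasi-symmetric} if each $(\rho^r,\rho^s)$ is the closed span of $\rho^s(\mZ)(\rho^r,\rho^s)_\eps$. It is {\bf fibrewise quasi-symmetric} if the same holds in every $\mA_x$, with the intertwiners and the centre of $\mA_x$, and with the images of the spaces $(\rho^r,\rho^s)_\eps$.
\end{defn}

A quasi-special endomorphism in the sense of \cite[\S6.2]{Vas07} is a quasi-symmetric system in which $I$ has one element. Indeed, it is a special object of dimension $d$ in each fibre of $\wa\rho_\eps$, so these fibres are duals of closed subgroups of $\bSU(d)$ (\cite[Theorem 4.17]{DR89}).

\subsection{The field algebra.}

Fix a system, and let $\Omega$ be the space associated with $\wa\rho_\eps$. We define $\mB$ as the universal unital \sC algebra generated by $\mA$ and by linear images of the spaces $H_i$, with relations
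\begin{equation}
\label{eq_rel}
\begin{gathered}
\psi^*\psi'=\langle\psi,\psi'\rangle1\ ,\qquad\textstyle\sum_k\psi_{i,k}\psi_{i,k}^*=1\ ,\\
\psi a=\rho_i(a)\psi\ ,\qquad\eps(i,j)\psi\varphi=\varphi\psi\ .
\end{gathered}
\end{equation}
Here $\psi,\psi'\in H_i$, $\varphi\in H_j$, $a\in\mA$, and $\{\psi_{i,k}\}$ is the basis of $H_i$. Taking products we regard each $H^r$ as a subspace of $\mB$, and (\ref{eq_rel}) then holds for words. There is a continuous action $\alpha$ of $K$ on $\mB$, which fixes $\mA$ and is the defining representation on each $H_i$.

\begin{lem}
\label{lem_centre}
$\mA$ embeds in $\mB$. There is an equivariant embedding of $C(\Omega)$ in the centre of $\mB$ such that
\begin{equation}
\label{eq_t}
t=\sum_{M,L}\wa t_{ML}\,\psi_M\psi_L^*\ ,\qquad t\in(\rho^r,\rho^s)_\eps\ .
\end{equation}
\end{lem}

\begin{proof}
We use the following theorem (\cite[Theorem 6.4]{DY13}, \cite[Theorem 3.3]{Nes14}). Let $\mC$ be a module \sC category over $\rep K$, generated by an object $M_0$. Then there are a unital $K$-\sC algebra $\mB'$ and isomorphisms
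\[
\mC(V\otimes M_0,V'\otimes M_0)\simeq((V,V')\otimes\mB')^K\ ,
\]
compatible with composition, adjoints and the module structure.

Let $\mC$ be the category of projections in matrix algebras over $\mA$, with matrices over $\mA$ as arrows, and let $M_0:=1$. The completion of $\wa\rho_\eps$ acts on $\mC$, by $r\otimes p:=\rho^r(p)$ and $t\otimes a:=t\rho^r(a)$. By Theorem \ref{thm_dual} and the functor $V\mapsto\Omega\times V$, so does $\rep K$. Here $H^r$ acts as $r$, and the flip $\theta$ acts as $\eps$. We obtain $\mB'$ with fixed-point algebra $\mA$. Since $H_i\otimes M_0=M_0$, the identity of $\mA$ gives a unitary $\Psi_i\in(H_i,\bC)\otimes\mB'$. Compatibility with the module structure reads
\[
\rho_i(a)=\Psi_i(1\otimes a)\Psi_i^*\ ,\qquad\eps(i,j)\Psi_i(1\otimes\Psi_j)=\Psi_j(1\otimes\Psi_i)(\theta\otimes1)\ .
\]
So the entries of the $\Psi_i$ satisfy (\ref{eq_rel}), and $\mA\to\mB$ is injective.

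Let $t\in(\rho^r,\rho^s)_\eps$ and $c:=\psi_M^*t\psi_L$. Then $c$ commutes with $\mA$, and for $\psi,\psi'\in H_i$ we have
\[
\psi'^*c\psi=\psi_M^*\psi'^*\eps(s,i)\,t\,\eps(i,r)\psi\psi_L=\psi_M^*\psi'^*\rho_i(t)\psi\psi_L=\langle\psi',\psi\rangle c\ .
\]
Hence $c$ commutes with $H_i$. The same applies to $c^*$, so $c$ is central. The assignment $t\mapsto(\psi_M^*t\psi_L)_{M,L}$ preserves composition, adjoints, tensor products and the symmetry. Thus the spectrum of the \sC algebra generated by these entries embeds equivariantly in $\Omega$. It meets every orbit, because this algebra contains $C(X)$, and so it equals $\Omega$.
\end{proof}

In particular $\mB$ is a $C(\Omega)$-algebra. Let $b_1,\ldots,b_n\in\mB$ transform under $K$ as an orthonormal basis of a unitary representation $V$. Choose $v$ as in (\ref{eq_emb}) for $W=\Omega\times\ovl V$, with matrix entries $v_{j,Lk}\in C(\Omega)$. The equivariance of $v$ and the identity $v^*v=1$ give
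\begin{equation}
\label{eq_mult}
t_j:=\sum_{L,k}v_{j,Lk}\,\psi_Lb_k\in\mB^K\ ,\qquad b_k=\sum_{j,L}\ovl v_{j,Lk}\,\psi_L^*t_j\ .
\end{equation}

\begin{lem}
\label{lem_fix}
The elements $f\psi^*a$, with $f\in C(\Omega)$, $\psi\in H^r$ and $a\in\mA$, span a dense subspace of $\mB$. Let $G\subseteq K$ be a closed subgroup, and $S\subseteq\Omega$ a closed $G$-invariant set such that $K\times_GS\to\Omega$ is injective. Then the fixed-point algebra of $G$ in $\mB_S$ is $\mA_{q(S)}$.
\end{lem}

\begin{proof}
The span is an algebra, because $a\psi^*=\psi^*\rho^r(a)$, and it contains $\mA$ and $H_i^*$. Apply (\ref{eq_mult}) to the basis of $H_i$. The coefficients of $t_j$ form an equivariant map $\Omega\to H^{r_j}\otimes H_i$, so $t_j\in\mA$ by Theorem \ref{thm_dual} and (\ref{eq_t}). Hence the span contains $H_i$, and is dense.

The $G$-average of $f\psi^*a$ in $\mB_S$ is $\sum_L\phi_L\psi_L^*a$, where $\phi:S\to(H^r,\bC)$ is $G$-equivariant. This map extends $K$-equivariantly to $KS$, and then to $\Omega$. So $\sum_L\phi_L\psi_L^*$ lies in the image of $\mA$, and that image is the fixed-point algebra. In particular $\mB^K=\mA$. If $a\in\mA$ vanishes on $S$, then it vanishes on $KS$, so $a\in C_0(X-q(S))\mB$. Averaging over $K$ gives $a\in C_0(X-q(S))\mA$.
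\end{proof}

\begin{thm}
\label{thm_field}
For every system the following hold.
\begin{enumerate}
\item $\mB^K=\mA$. Up to isomorphism, $\mB$ is the only \sC algebra generated by $\mA$ and spaces $H_i$ satisfying (\ref{eq_rel}) that carries the action $\alpha$.
\item Let $\mM^r:=\{b\in\mB:ba=\rho^r(a)b\ ,\ a\in\mA\}$, a Hilbert bimodule over $\mA'\cap\mB$. Then $(\rho^r,\rho^s)$ is the space of $K$-invariant right module maps $\mM^r\to\mM^s$.
\item $\mA'\cap\mB=\mZ\vee C(\Omega)$ if and only if the system is quasi-symmetric.
\end{enumerate}
\end{thm}

\begin{proof}
Point 1: any such algebra is an equivariant quotient of $\mB$. The quotient map is injective on $\mB^K=\mA$, hence injective.

Point 2: we have $\mM^r=H^r(\mA'\cap\mB)$. So the module maps are the elements $t=\sum\psi_Mc_{ML}\psi_L^*$ with $c_{ML}\in\mA'\cap\mB$, that is, the intertwiners in $\mB$. The invariant ones are those in $\mA$.

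Point 3: by the Peter--Weyl theorem, $\mA'\cap\mB$ is the closed span of multiplets $\{b_k\}$. For such a multiplet the elements $t_j$ in (\ref{eq_mult}) belong to $(\iota,\rho^{r_j})$. For $z\in\mZ$ and $t\in(\iota,\rho^r)_\eps$ we have $\psi_L^*\rho^r(z)t=z\wa t_L$. So quasi-symmetry gives $b_k\in\mZ\vee C(\Omega)$. Conversely, if $\mA'\cap\mB=\mZ\vee C(\Omega)$, then every $t\in(\rho^r,\rho^s)$ is a limit of sums of elements $\rho^s(z)f\psi_M\psi_L^*$. The $K$-average of such an element lies in $\rho^s(\mZ)(\rho^r,\rho^s)_\eps$.
\end{proof}

\subsection{Gauge groups and Hilbert extensions.}

An {\em embedding functor} of an admissible category $\mT$ consists of vector bundles $E_i\to X$ of rank $d_i$ and a $C(X)$-linear strict symmetric tensor $*$-functor $F:\mT\to\vect(X)$ with $F(r)=E^r$. Its {\em gauge group} is the compact group bundle $\mG\to X$ with fibres
\[
\mG_x:=\Big\{g\in\prod_i\bU(E_{i,x}):g^sF(t)_x=F(t)_xg^r\ \text{ for all }r,s\text{ and }t\in(r,s)\Big\}\ .
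\]
Let $P\to X$ be the bundle of families of unitaries $p_i:H_i\to E_{i,x}$. It is a compact free $K$-space with orbit space $X$, and
\[
\sigma:P\to\Omega\ ,\qquad\sigma(p)(t):=(p^s)^*F(t)_xp^r\ ,
\]
is an equivariant map over $X$. Conversely, let $P$ be any compact free $K$-space with orbit space $X$, and $\sigma:P\to\Omega$ an equivariant map over $X$. Then $E_i:=P\times_KH_i$ is a vector bundle, and the same formula defines $F$. Thus {\em embedding functors correspond to pairs $(P,\sigma)$}. A section of $q$ gives one with trivial bundles $E_i$.

For $\mT=\wa\rho_\eps$, the {\em crossed product} $\mF$ is the universal unital \sC algebra generated by $\mA$ and the Hilbert $C(X)$-modules $\wa E_i$, each with support $1$, subject to
\[
\psi a=\rho^r(a)\psi\ ,\qquad t\psi=F(t)\psi\ ,\qquad\psi\in\wa E^r\ ,\ a\in\mA\ ,\ t\in(\rho^r,\rho^s)_\eps\ .
\]
It is a $C(X)$-algebra. Suppose that $P$ has a section $p$ over a closed set $N$. By (\ref{eq_t}), the two algebras in
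\begin{equation}
\label{eq_loc}
\mF_N\simeq\mB_{\sigma p(N)}
\end{equation}
have the same generators and relations, and we identify them.

\begin{defn}
$(\mF,\mG)$ is a {\bf Hilbert extension} if $\mA'\cap\mF=\mZ$. Two Hilbert extensions are {\bf equivalent} if their embedding functors are unitarily monoidally isomorphic.
\end{defn}

For a quasi-special endomorphism, $\nu:=F^{-1}$ is a dual action taking the flip to $\eps$, and $\mF$ is the algebra $\mA\rtimes_\nu\wa\mG$ of \cite{Vas07}. So we recover the Hilbert extensions of that paper.

\begin{thm}
\label{thm_cp}
Let $F$ be an embedding functor of a system. Then $\mA\subseteq\mF$, and $\mG$ acts continuously on the fibres of $\mF$, with fixed-point algebra $\mA$. The functor $F$ maps $(\rho^r,\rho^s)_\eps$ isometrically onto $(E^r,E^s)_\mG$. Moreover, $(\mF,\mG)$ is a Hilbert extension in each of the following cases:
\begin{enumerate}
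\item the system is fibrewise quasi-symmetric;
\item the system is quasi-symmetric, and for each $r$ the dimension of the fibres of $(\iota,\rho^r)_\eps$ is locally constant.
\end{enumerate}
\end{thm}

\begin{proof}
A point $p\in P_x$ identifies $(\mF_x,\mG_x)$ with $(\mB_\omega,G_\omega)$, where $\omega=\sigma(p)$. By Lemma \ref{lem_fix}, $\mA_x$ embeds in $\mF_x$ as the fixed-point algebra of $\mG_x$. By the local principle, $\mA$ is the fixed-point algebra of $\mF$, and the elements $\psi^*a$, $\psi\in\wa E^r$, span a dense subspace. The action is continuous on these elements and isometric, hence continuous. The assertion on $F$ holds in each fibre by the proof of Theorem \ref{thm_dual}, and so holds globally.

Let $b\in\mA'\cap\mF$, and let $m_x$ be the average over $\mG_x$. For $\psi\in\wa E^r$, the element $m_x(\psi_xb_x)$ intertwines $\iota$ with $\rho^r$ in $\mA_x$. We claim that it lies in the closed span of elements $\rho^r(z)t_x$, with $z\in\mA_x$ and $t\in(\iota,\rho^r)_\eps$. In case 1 this follows from the hypothesis. In case 2 the invariant vectors of $E^r$ form a subbundle. Hence $m_x(\varphi_x^*a_x)=(t^*a)_x$, where $F(t)$ is the projection of $\varphi\in\wa E^r$ on that subbundle. So the $m_x$ come from a conditional expectation $m:\mF\to\mA$. Then $m(\psi b)\in(\iota,\rho^r)$, and the claim follows from quasi-symmetry.

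For $\varphi\in\wa E^r$ we have $\varphi_x^*\rho^r(z)t_x=z\varphi_x^*t_x\in\mA_x$. Therefore
\[
\int_{\mG_x}\langle\varphi_x,g^r\psi_x\rangle\,\alpha_g(b_x)\,dg\ =\ \varphi_x^*\,m_x(\psi_xb_x)\ \in\ \mA_x\ .
\]
Every irreducible representation of $\mG_x$ occurs in some $E^r_x$, so these matrix coefficients span a dense subspace of $C(\mG_x)$. It follows that $b_x\in\mA_x$ for all $x$, and $b\in\mZ$.
\end{proof}

\begin{rem}
{\it No proper quotient of $\mF$ that contains $\mA$ carries the gauge action. Indeed, on each fibre the quotient map would be equivariant and injective on the fixed-point algebra. So nothing is lost by using the universal crossed product.}
\end{rem}

\section{A class of special endomorphisms.}
\label{sec_model}

Let $d\geq2$, let $H:=\bC^d$ be the generating Hilbert space of the Cuntz algebra $\mO_d$, and let $G\subseteq\bSU(d)$ be closed. We recall three facts from \cite{DR87}. The fixed-point algebra $\mO_G$ has trivial relative commutant in $\mO_d$. The group $G$ is the stabilizer in $\bU(d)$ of the spaces $(H^r,H^s)_G$. Every irreducible representation of $G$ occurs in some $H^r$.

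Let $\mD$ be a unital $G$-\sC algebra with centre $C(S)$, and let $X:=S/G$. We define
\begin{equation}
\label{eq_model}
\mA:=(\mD\otimes\mO_d)^G\ ,\qquad\rho(a):=\sum_{k=1}^d\psi_ka\psi_k^*\ ,
\end{equation}
and take as $\eps$ the flips in $\mO_d$.

\begin{lem}
\label{lem_model}
The system (\ref{eq_model}) has the following properties.
\begin{enumerate}
\item $\mZ=C(X)$, and $(\rho^r,\rho^s)=(\rho^r,\rho^s)_\eps$ is the space of equivariant continuous maps $S\to(H^r,H^s)$. The endomorphism $\rho$ is special, with dimension $d$ and trivial Chern class. If $\mD=C(S)$, the system is fibrewise quasi-symmetric.
\item $\Omega=\bU(d)\times_GS$ and $\mB_S=\mD\otimes\mO_d$.
\item Embedding functors correspond to principal $G$-bundles $Q\to X$ with an equivariant map $Q\to S$ over $X$. Let $\chi:N\to S$ come from a section of $Q$ over a closed set $N$. Then $\mF_N=\mD_{\chi(N)}\otimes\mO_d$, and $\mG|_N$ is the bundle of stabilizers of $\chi$ in $G$.
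\end{enumerate}
\end{lem}

\begin{proof}
As in (\ref{eq_mult}), now with a constant isometry $v$, every multiplet in $\mD$ lies in the algebra generated by $\mA$ and $\mO_d$. So these two algebras generate $\mD\otimes\mO_d$. An element commuting with $\mA$ commutes with $1\otimes\mO_G$. By slicing with functionals on $\mD$, it belongs to $\mD\otimes1$. It then commutes with both $\mA$ and $\mO_d$, so it lies in $C(S)$. Applying this to $\psi_M^*t\psi_L$ gives the description of the intertwiners. The special conjugate is the antisymmetric unit vector of $H^d$. If $\mD=C(S)$, the fibres of $\mA$ are the algebras $\mO_{G_y}$, $y\in S$, to which the same computation applies. This proves Point 1.

Evaluation at $y\in S$ is a point of $\Omega$ with stabilizer $G_y$. So $\bU(d)\times_GS\to\Omega$ is a continuous bijection. The canonical map $\mB\to\mD\otimes\mO_d$ is onto and factors through $\mB_S$. The induced map is $G$-equivariant, and injective on the fixed-point algebra by Lemma \ref{lem_fix}. This proves Point 2.

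For Point 3, take $Q:=\sigma^{-1}(S)$, and conversely $P:=\bU(d)\times_GQ$. Then use (\ref{eq_loc}).
\end{proof}

\section{Existence and unicity.}
\label{sec_main}

\subsection{Existence of the gauge group.}

\begin{thm}
\label{thm_exi}
For a compact space $X$ the following are equivalent:
\begin{enumerate}
\item every admissible category over $X$ has an embedding functor;
\item every fibrewise quasi-symmetric system over $X$ has a Hilbert extension;
\item every principal bundle with compact Lie structure group over an open subset of $X$ extends to $X$.
\end{enumerate}
If $X$ is metrizable, they are also equivalent to each of the following:
\begin{enumerate}
\setcounter{enumi}{3}
\item every double cover of an open subset of $X$ extends to $X$;
\item $X$ is rim-finite, and some finite set meets every simple closed curve in $X$.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf (1) $\Rightarrow$ (2)}: This is case 1 of Theorem \ref{thm_cp}.

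\smallskip
{\bf (2) $\Rightarrow$ (3)}: Let $\pi:Q_0\to U$ be a principal $G$-bundle over an open set, and embed $G$ in some $\bSU(d)$. Let $Q_0\cup\{\infty\}$ be the one-point compactification, and put
\[
S:=\{(\pi(y),y):y\in Q_0\}\ \cup\ ((X-U)\times\{\infty\})\ \subseteq\ X\times(Q_0\cup\{\infty\})\ .
\]
This is a compact $G$-space with orbit space $X$. By Lemma \ref{lem_model} with $\mD=C(S)$, there is a principal $G$-bundle $Q\to X$ with an equivariant map $Q\to S$ over $X$. Over $U$ this map is an isomorphism onto $Q_0$.

\smallskip
{\bf (3) $\Rightarrow$ (1)}: We first show that, for any compact Lie group $\Gamma$ and any compact $\Gamma$-space $\Sigma$ with orbit space $X$, there is a principal $\Gamma$-bundle $P\to X$ with an equivariant map $\sigma:P\to\Sigma$ over $X$. Consider such pairs $(P,\sigma)$ defined over open subsets $U$ of $X$, ordered by extension. The union of a chain is again such a pair, so there is a maximal one.

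Suppose that its domain $U$ is not $X$. Closed subgroups of $\Gamma$ satisfy the descending chain condition. So, among the points of $\Sigma$ over $X-U$, we can choose one with minimal stabilizer $G$. Let $S$ be a slice at this point, so that $N:=S/G$ is open in $X$. The stabilizers of points of $S$ are contained in $G$. By minimality, over each point of $N-U$ there is a single point of $S$, fixed by $G$.

Now $\sigma^{-1}(S)$ is a principal $G$-bundle over $N\cap U$. By (3) it extends to a principal $G$-bundle $Q$ over $N$. We extend $\sigma$ to a map $Q\to S$ by sending each fibre over $N-U$ to the unique point of $S$ available. This map is continuous at these fibres, because the orbit map $S\to N$ is closed. Gluing $\Gamma\times_GQ$ to $P$ extends $(P,\sigma)$ over $U\cup N$, a contradiction.

To treat $K$, we well-order $I$ and build an inverse system of compact $K$-spaces with orbit space $X$, starting from $\Omega$. At the step $i$, let $\Sigma$ be the current space and write $K=\bU(d_i)\times K'$. The first part gives a principal $\bU(d_i)$-bundle $P_i\to X$ with an equivariant map to $\Sigma/K'$. The next space is the fibred product $P_i\times_{\Sigma/K'}\Sigma$. Its orbit space is $X$, and its stabilizers lie in $K'$. At limit steps we take inverse limits; by compactness, each fibre over $X$ is still exactly one orbit. The last space is free and maps to $\Omega$, so it defines an embedding functor.

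\smallskip
From now on $X$ is a compact metric space. Clearly (3) implies (4).

\smallskip
{\bf (4) $\Rightarrow$ (5)}: A double cover of a locally closed set $V\subseteq X$ extends to an open neighbourhood of $V$, and hence to $X$. Since $\check H^1(X,\mathbb Z_2)$ is countable, so is $\check H^1(V,\mathbb Z_2)$. We proceed in four steps.

{\em Step 1: $X$ has no convergence continuum.} Let $C=\lim C_n$ be one. Choose a continuous real function $f$ on $X$ and points $a,b\in C$ with $f(a)<0<f(b)$. The set
\[
V:=(C-f^{-1}(0))\cup\bigcup_nC_n
\]
is locally closed, and each $C_n$ is open in it. Given a sequence of signs $\nu=(\nu_n)$, we glue the trivial double covers of $V_\pm:=V\cap\{\pm f\geq0\}$ by means of $\nu_n$ over $C_n\cap f^{-1}(0)$. This defines a homomorphism from the group of sequences to $\check H^1(V,\mathbb Z_2)$.

If $\nu$ is in its kernel, there are continuous $h_\pm:V_\pm\to\{\pm1\}$ with $h_+=\nu_nh_-$ on $C_n\cap f^{-1}(0)$. The functions $h_+$ and $\nu_nh_-$ then combine to a constant on $C_n$. Taking points of $C_n$ that tend to $a$ and $b$, we find $\nu_n=h_+(b)h_-(a)$ for large $n$. So the kernel is countable and the image is uncountable, a contradiction.

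{\em Step 2: every $x$ has a neighbourhood $N$ such that $N-\{x\}$ contains no simple closed curve.} Otherwise there are disjoint simple closed curves in $X-\{x\}$ that converge to $x$. Their union is locally closed. It has a double cover that is nontrivial on each curve, and this cover cannot extend to $x$.

{\em Step 3: a closed set $Y\subseteq X$ without simple closed curves is rim-finite.} By Step 1 and \S\ref{sec_not}, its components are rim-finite. Also by Step 1, for each $\eta>0$ only finitely many components have diameter greater than $\eta$. Fix a component $C$, and write it as the intersection of clopen subsets $Y=O_1\supseteq O_2\supseteq\cdots$ of $Y$. The components of $O_n-O_{n+1}$ have diameters at most $\eta_n$, where $\eta_n\to0$. So $O_n-O_{n+1}$ splits into finitely many clopen sets of diameter less than $\eta_n+1/n$. Sending each of these sets to a nearest point of $C$ defines a continuous retraction $\pi:Y\to C$, locally constant outside $C$. If $W$ is open in $C$ with finite boundary, then $\pi^{-1}(W)\cap O_n$ is open in $Y$ with finite boundary. These sets form a neighbourhood base at each point of $C$.

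{\em Step 4.} Fix $x$. For small $\eta$, Steps 2 and 3 show that the set $\{\eta\leq\dist(x,\cdot)\leq3\eta\}$ is rim-finite. Cover the set $\{\dist(x,\cdot)=2\eta\}$ by finitely many open sets with finite boundaries and closures in $\{\eta<\dist(x,\cdot)<3\eta\}$. Their union with the open ball of radius $2\eta$ has finite boundary. So $X$ is rim-finite. Finally, cover $X$ by finitely many open sets $N_j\ni x_j$ as in Step 2, with finite boundaries. The points $x_j$ and these boundaries together meet every simple closed curve.

\smallskip
{\bf (5) $\Rightarrow$ (3)}: It suffices to show that a principal $G$-bundle is trivial over any open set $U$ without simple closed curves. Indeed, let $D$ be the finite set in (5). A bundle over an arbitrary open set $U'$ is then trivial over $U'-D$, and can be glued to the trivial bundle over $X-(U'\cap D)$.

Choose a locally finite cover of $U$ by open sets $V_n$ with finite boundaries, whose closures are compact subsets of $U$ over which the bundle is trivial. The compact sets $Y_n:=\ovl V_n-\bigcup_{m<n}V_m$ cover $U$, and any two have finite intersection. Call a point {\em marked} if it belongs to two of them. Each $Y_n$ has finitely many marked points. So it splits into finitely many clopen {\em pieces} such that the marked points of each piece lie in a single component of that piece. They can then be joined by arcs in the piece.

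Consider the graph that joins each piece to the marked points it contains. A cycle would give two points joined by an arc in one piece, and by another arc in a finite union of other pieces. These arcs have finite intersection, so their union would contain a simple closed curve. Hence the graph is a forest. Root each tree at a piece, and choose sections over the pieces in order of distance from the root. On each new piece a value has been prescribed at just one point, and we match it by translating a section by an element of $G$. The cover is closed and locally finite, so the resulting section over $U$ is continuous.
\end{proof}

\begin{rem}
{\it Condition (5) holds for totally disconnected spaces, finite graphs, dendrites and the Hawaiian earring. It fails for the Sierpi\'nski triangle, for $\{0,1,\frac12,\frac13,\ldots\}\times[0,1]$, and whenever $\dim X\geq2$. In particular it fails for the disc, where all the cohomology sets used in the locally trivial theory are trivial. Whenever it fails, the proof gives a special endomorphism of dimension $2$, on a separable algebra, with no embedding functor. For non-metrizable $X$ we have no point-set description of (3).}
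\end{rem}

\subsection{Existence of the Hilbert extension.}

Without fibrewise quasi-symmetry, the relative commutant may grow when $\mB$ is restricted to a section. We first produce examples of this.

Let $U\subseteq X$ be open. Let $S$ consist of two copies $X^\pm$ of $X$, glued along $X-U$ and exchanged by $G:=\{\pm1\}\subset\bSU(2)$. Let $\{C_\xi\}$ be a family of closed subsets of $X$ such that $C_\xi\cap U$ is dense in $C_\xi$. Fix a rank one projection $e$ on $\ell^2$. Let $J_\xi$ be the algebra of continuous maps from $C_\xi$ into the compact operators on $\ell^2$ that take values in $\bC e$ outside $U$. Its centre is zero, since it has the compact operators as fibres over a dense set.

Take two copies $J_\xi^\pm$, and let $C(S)$ act on $J_\xi^\pm$ by multiplication, through restriction to $X^\pm$. We define the split extension
\begin{equation}
\label{eq_d}
\mD:=C(S)+\bigoplus_\xi(J_\xi^+\oplus J_\xi^-)\ ,
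\end{equation}
with the action of $G$ that exchanges the signs. Its centre is $C(S)$, and its fibres over $X-U$ are commutative. We consider the associated system (\ref{eq_model}).

\begin{lem}
\label{lem_bad}
Let an embedding functor of this system be given, and let $\chi:N\to S$ be as in Lemma \ref{lem_model}. Suppose that, for some $\xi$, the interior of $N$ contains a point $x_0\in C_\xi-U$, and that $\chi(C_\xi\cap N)$ lies in one of the two copies of $X$. Then $\mA'\cap\mF\neq\mZ$.
\end{lem}

\begin{proof}
Say that the copy is $X^+$. Let $k\in J_\xi^-$ be the constant map $e$. For $x\in N$, the image of $k$ in $\mD_{\chi(x)}$ is zero if $x\in U$, and central if $x\notin U$. So $k\otimes1$ is central in $\mF_N=\mD_{\chi(N)}\otimes\mO_2$. Multiply it by a function supported in the interior of $N$ and equal to $1$ at $x_0$. We obtain a central element of $\mF$ that is not fixed by $-1\in\mG_{x_0}$, and so is not in $\mA$.
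\end{proof}

In the positive direction we need a section that is generic with respect to countably many sets.

\begin{lem}
\label{lem_gen}
Let $X$ be totally disconnected, let $\Omega$ be metrizable, and let $A_1,A_2,\ldots$ be subsets of $\Omega$. There is a section $\chi$ of $q$ with the following property: if $\chi(X)\cap A_k=\emptyset$, then for no $x$ is $\chi(x)$ in the closure of $A_k-q^{-1}(x)$.
\end{lem}

\begin{proof}
The space $X$ is metrizable and satisfies Theorem \ref{thm_exi}(5), and its vector bundles are trivial. So $q$ has a section $\chi_0$. Translating by $K$, we get a section through any given point of $\Omega$.

We define sections $\chi_k$ and finite sets $D_k\subseteq X$, starting with $D_0=\emptyset$. Suppose that some $\omega\in A_k$ satisfies
\begin{equation}
\label{eq_near}
y:=q(\omega)\notin D_{k-1}\ ,\qquad\dist(\omega,\chi_{k-1}(y))<4^{-k}\ .
\end{equation}
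We then replace $\chi_{k-1}$ by a section through $\omega$ on a small clopen neighbourhood of $y$ that misses $D_{k-1}$. This gives $\chi_k$, within $4^{-k}$ of $\chi_{k-1}$, and we put $D_k:=D_{k-1}\cup\{y\}$. If there is no such $\omega$, we change nothing. The uniform limit $\chi$ is a section, and it agrees with $\chi_k$ on $D_k$.

If $\chi(X)$ misses $A_k$, then nothing was changed at step $k$, so $\dist(\chi,\chi_{k-1})\leq4^{-k}/3$. A sequence in $A_k-q^{-1}(x)$ converging to $\chi(x)$ would then eventually satisfy (\ref{eq_near}), which is impossible.
\end{proof}

\begin{thm}
\label{thm_hilb}
Let $X$ be a compact space.
\begin{enumerate}
\item If $X$ is metrizable, every separable quasi-symmetric system over $X$ has a Hilbert extension if and only if $X$ is totally disconnected.
\item Every quasi-symmetric system over $X$ has a Hilbert extension if and only if $X$ is finite.
\end{enumerate}
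In both cases, when the condition fails there is a counterexample given by one special endomorphism, with permutation symmetry, dimension $2$ and trivial Chern class.
\end{thm}

\begin{proof}
{\bf Point 1, sufficiency.} Here $\mB$ is separable and $\Omega$ is metrizable. Fix a countable dense set $\mB_0\subset\mB$. For each ordinal $\gamma$ we define closed subspaces $\mN^\gamma_\omega\subseteq\mB_\omega$, and put
\[
\delta^\gamma_b(\omega):=\dist(b_\omega,\mN^\gamma_\omega)\ ,\qquad\ovl\delta^\gamma_b(\omega):=\inf_W\,\sup_{\omega'\in W}\delta^\gamma_b(\omega')\ ,\qquad b\in\mB\ ,
\]
where $W$ runs over the neighbourhoods of $\omega$. The definition is
\[
\mN^0_\omega:=\mA_{q(\omega)}'\cap\mB_\omega\ ,\qquad\mN^{\gamma+1}_\omega:=\{b_\omega:\ovl\delta^\gamma_b(\omega)=0\}\ ,
\]
with intersections at limit ordinals. By upper semicontinuity of the norm, $b\mapsto\ovl\delta^\gamma_b(\omega)$ is a seminorm bounded by $\|b_\omega\|$. So $\mN^{\gamma+1}_\omega$ is a closed subspace of $\mN^\gamma_\omega$. By induction $\alpha_g\mN^\gamma_\omega=\mN^\gamma_{g\omega}$, and hence $\delta^\gamma_b$ is continuous on each orbit.

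For $b\in\mB_0$ and rational $c$, the closed sets $\{\ovl\delta^\gamma_b\geq c\}$ increase with $\gamma$. Since $\Omega$ is second countable, they all become constant at some countable ordinal. So there is a countable $\kappa$ with $\mN^{\kappa+1}_\omega=\mN^\kappa_\omega$ for all $\omega$. Write $\delta_b:=\delta^\kappa_b$. The seminorm $\ovl\delta^\kappa_b(\omega)$ vanishes when $b_\omega\in\mN^\kappa_\omega$, and is bounded by $\|b_\omega\|$. It therefore equals $\delta_b(\omega)$, that is, $\delta_b$ is upper semicontinuous.

We claim that
\begin{equation}
\label{eq_dist}
\dist(b,\mA'\cap\mB)\leq2\sup\delta_b\ .
\end{equation}
Let $\sup\delta_b<\eta$. For each $\omega$ there is $b'\in\mB$ with $\|b-b'\|<\eta$ and $\delta_{b'}(\omega)=0$, and then $\delta_{b'}<\eta/3$ near $\omega$. A partition of unity in $C(\Omega)$ gives $b_1$ with $\|b-b_1\|\leq\eta$ and $\sup\delta_{b_1}<\eta/2$. Iterating, we find $b_\infty$ within $2\eta$ of $b$ such that $\delta_{b_\infty}=0$. It commutes with $\mA$ in every fibre, and this proves (\ref{eq_dist}).

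Now apply Lemma \ref{lem_gen} to the countably many sets $\{\delta^\gamma_{b'}>2c\}$, where $\gamma<\kappa$, $b'\in\mB_0$ and $c>0$ is rational. The resulting section $\chi$ defines an embedding functor, with $\mF=\mB_{\chi(X)}$. Let $b\in\mB$ have image in $\mA'\cap\mF$. We show by induction that $\delta^\gamma_b\circ\chi=0$ for all $\gamma\leq\kappa$. This is clear for $\gamma=0$ and at limit ordinals.

Suppose that it holds for some $\gamma<\kappa$ and fails for $\gamma+1$. Then there are $x\in X$, a rational $c>0$ and a sequence $\omega_n\to\chi(x)$ with $\delta^\gamma_b(\omega_n)>3c$. By continuity on orbits, $q(\omega_n)\neq x$ for large $n$. Choose $b'\in\mB_0$ with $\|b-b'\|<c$. The set $\{\delta^\gamma_{b'}>2c\}$ contains every $\omega_n$ and misses $\chi(X)$. This contradicts the choice of $\chi$.

Thus $\delta_b=0$ on $\chi(X)$. Given $\eta>0$, choose $f\in C(\Omega)$ with $0\leq f\leq1$, equal to $1$ on $\chi(X)$ and supported in the open set $\{\delta_b<\eta\}$. By (\ref{eq_dist}), $fb$ is within $2\eta$ of $\mA'\cap\mB$. By Theorem \ref{thm_field} this algebra is $\mZ\vee C(\Omega)$, whose image in $\mF$ is $\mZ$. As $b$ and $fb$ have the same image and $\eta$ is arbitrary, that image lies in $\mZ$.

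\smallskip
{\bf Point 1, necessity.} Suppose that $X$ is not totally disconnected. If it does not satisfy Theorem \ref{thm_exi}(4), the proof of that theorem gives a separable counterexample with no embedding functor. Otherwise $X$ is rim-finite, so it contains an arc $C$. Let $x_0$ be an end point of $C$. We use (\ref{eq_d}) with $U:=X-\{x_0\}$ and the single set $C$; this algebra is separable.

Given any embedding functor, let $\chi$ come from a section of $Q$ near $x_0$. A short subarc $C_1$ starting at $x_0$ is mapped by $\chi$ into one copy of $X$, because $C_1-\{x_0\}$ is connected. Choose a small closed neighbourhood $N$ of $x_0$ with $N\cap C\subseteq C_1$, and apply Lemma \ref{lem_bad}.

\smallskip
{\bf Point 2.} If $X$ is finite, then $q$ has a section and case 2 of Theorem \ref{thm_cp} applies. If $X$ is infinite, choose disjoint open sets $U_n$ with points $x_n\in U_n$, $n\in\mathbb N$, and put $U:=\bigcup_nU_n$. We use (\ref{eq_d}) with the sets $C_\xi:=\ovl{\{x_n:n\in\xi\}}$, where $\xi$ runs over the infinite subsets of $\mathbb N$. Each $C_\xi$ has a point outside $U$.

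Given any embedding functor, define $\chi$ on a closed neighbourhood $N$ of a cluster point of $(x_n)$. There is an infinite $\xi$ such that $C_\xi$ lies in the interior of $N$ and the points $\chi(x_n)$, $n\in\xi$, lie in one copy of $X$. Again Lemma \ref{lem_bad} applies.
\end{proof}

\begin{ex}
\label{ex_counter}
{\it
Take $X=C=[0,1]$ and $U=(0,1]$ in (\ref{eq_d}), so that $S=[-1,1]$. By the proof above, the resulting special endomorphism has no Hilbert extension. Let $E$ be the trivial bundle of rank $2$. The algebra $\mB_E$ of \cite{Vas07} is the restriction of $\mB$ to $\bSU(2)\times_GS$, that is, the algebra induced from $\mD\otimes\mO_2$. The spectrum of its centre is $\Omega_E=\bSU(2)\times_G[-1,1]$, which has the section $x\mapsto[1,x]$. So (1) does not imply (2) in \cite[Theorem 6.5]{Vas07}.

The proof given there uses the assertion of \cite[Lemma 6.3]{Vas07} that the quotient of the special unitary bundle by any group subbundle has local sections. This fails in the present case. The fibres of $\mG$ are $\{\pm1\}$ at $0$ and trivial elsewhere. A local section at the class of $(0,1)$ would have to lift $(x,1)$ and $(x,-1)$ to themselves for small $x>0$, although their classes have the same limit as $x\to0$.
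}
\end{ex}

\subsection{Unicity.}

Recall that $X$ is {\em extremally disconnected} if disjoint open sets have disjoint closures. The spectrum of an Abelian von Neumann algebra has this property, while a compact metrizable space has it only if it is finite. By Gleason's theorem (\cite{Gle58}), every continuous map of a compact space onto such an $X$ has a section.

\begin{thm}
\label{thm_uni}
For a compact space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is extremally disconnected;
\item every admissible category over $X$ has exactly one embedding functor, up to unitary monoidal isomorphism;
\item any two Hilbert extensions of a system over $X$ are equivalent;
\item any two Hilbert extensions of a special endomorphism over $X$ have isomorphic gauge group bundles.
\end{enumerate}
\end{thm}

\begin{proof}
{\bf (1) $\Rightarrow$ (2)}: A section of $q$ gives an embedding functor. Given two of them, $F$ and $F'$, consider the pairs $(x,w)$, where $w$ is a family of unitaries $w_i:E_{i,x}\to E'_{i,x}$ with $w^sF(t)_x=F'(t)_xw^r$ for all $t\in(r,s)$. These pairs form a compact space. It maps onto $X$, because each $q^{-1}(x)$ is one orbit. A section of this map is an isomorphism from $F$ to $F'$.

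The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are immediate.

{\bf (4) $\Rightarrow$ (1)}: Suppose that $U_1,U_2$ are disjoint open sets whose closures share a point $x_0$, and put $U:=U_1\cup U_2$. Let $G:=\bSU(2)$, let $T$ be its diagonal subgroup, and choose $g$ with $gTg^{-1}\neq T$. Let $S$ be obtained from $X\times G/T$ by collapsing each fibre over $X-U$ to a point. We consider the system (\ref{eq_model}) with $\mD=C(S)$.

The map $S\to X$ has a section equal to the coset $T$ over $U$. It has another one equal to $T$ over $U_1$ and to $gT$ over $U_2$. By Lemma \ref{lem_model} and Theorem \ref{thm_cp}, both define Hilbert extensions. Their gauge groups are the corresponding bundles of stabilizers in $X\times G$. The closure of $\mG|_U$ meets the fibre over $x_0$ in $T$ for the first, and in $T\cup gTg^{-1}$ for the second. The former set is a subgroup and the latter is not, so the two bundles are not isomorphic.
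\end{proof}

\end{document}
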